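# Anomalous Critical Exponents of the Random Field Hierarchical Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of Dyson's hierarchical Ising model, with couplings $J(r)\sim r^{-\rho}$, in a Gaussian random field. The values $\bar\eta=6-2\rho$ and $\delta=1/(3-2\rho)$ have been regarded as exact in the non-mean field region $4/3<\rho<3/2$. We prove that, for every $1<\rho<3/2$ and every disorder strength, either the susceptibility is finite or $m(H)/H^{3-2\rho}$ is unbounded as $H\to0$. A critical isotherm $m\asymp H^{1/\delta}$ therefore has $\delta>1/(3-2\rho)$. Under a finite size scaling hypothesis that allows logarithmic corrections, we also prove $\bar\eta<6-2\rho$. Finally, a two-loop calculation at $\rho=4/3+\epsilon$ gives the corrected exponents and shows that the mapping onto the pure model fails at order $\epsilon^2$.

## 1. Introduction

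The transition of a ferromagnet in a quenched random field [1] is governed by a zero temperature fixed point. Two questions about it have been debated for decades. One is whether its exponents are those of a pure model in lower dimension, as perturbation theory predicts for short range interactions [2]. The other concerns the exponents $\eta$ and $\bar\eta$ of the connected and disconnected correlations. Schwartz and Soffer proved $\bar\eta\le2\eta$ [3] and argued for equality [4]. The functional renormalization group predicts a strict inequality [5].

Dyson's hierarchical model [6] seemed to be a case where the second question has an exact answer. Following Rodgers and Bray [7], Parisi and Rocchi [8] used an exact block transformation to obtain

$$\eta=3-\rho,\qquad \bar\eta=2\eta,\qquad \delta=\frac1{3-2\rho}.\tag{1}$$

They measured $\nu$ with the algorithm of Monthus and Garel [9] (see also [10]). They also noticed that $\rho\to1/(2-\rho)$ maps their $\delta$ onto that of the pure model. The same map works for $\gamma$ at first order around $\rho=4/3$ and fails further on, at a point that they could not locate.

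For long range models in Euclidean space, two-loop calculations give $\bar\eta\neq2\eta$ and a failure of dimensional reduction. These go back to Young [2] and Bray [11], and were recently extended by Dey and Dhar [12]. Balog, Tarjus and Tissier [13] treat the chain with the functional renormalization group and discuss how it differs from Dyson's lattice. We know of no published correction to (1).

Here we show that the isotherm predicted by (1) cannot occur for any $1<\rho<3/2$. The derivation of (1) follows the variance of the bare random field. But each block transformation also generates new random field, and we prove that this contribution cannot be neglected.

Our proof conditions on the disorder in a block and uses the superadditivity of the variance, as Aizenman and Wehr do [14]. The use of finite size criteria at all scales is close in spirit to Hutchcroft's work on hierarchical percolation [15]. The new ingredient is a pointwise bound on the influence of a block, which makes the superadditivity strict.

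Section 2 defines the model and states the theorems, and Sections 3 and 4 prove them. Section 5 contains the two-loop calculation, which is perturbative and is not used in the proofs. Section 6 discusses the mapping onto the pure model.

## 2. The hierarchical model

### Ground states

Let $\sigma=\rho-1\in(0,1/2)$. A block $B$ of level $n$ is a dyadic interval of $N_n=2^n$ sites, with total spin $S_B=\sum_{i\in B}s_i$, $s_i=\pm1$. Its ground state in a uniform field $H$ maximizes

$$\sum_{B'\subseteq B,\ |B'|\ge2}|B'|^{-\rho}S_{B'}^2+\sum_{i\in B}(h_i+H)s_i ,$$

where the $h_i$ are independent centred Gaussians of variance $h^2$. This is the model of [8].

In case of ties we take the largest maximizer. It is nondecreasing in every field, by the no-passing rule [9]. Let $F_B(H)$ be the maximum and $M_B(H)$ the total spin of the maximizer. An index $n$ denotes a generic block of level $n$. We put $m_n=\mathbb EM_n/N_n$ and $m(H)=\limsup_n m_n(H)$.

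We rescale as in (1):

$$\mu_B(x)=N_n^{-1/2-\sigma}M_B(xN_n^{-1/2}),\qquad \bar\mu_n=\mathbb E\mu_n,\qquad v_n=\|\mu_n(0)\|_2 .$$

The observable whose crossings are used in [8] is $v_n^2$.

If $B$ has halves $B'$ and $B''$, then

$$\mu_B(x)=2^{-1/2-\sigma}\,[\mu_{B'}(x')+\mu_{B''}(x')],\qquad x'=\frac{x+2\mu_B(x)}{\sqrt2}.\tag{2}$$

To see this, replace $S_B^2$ by its tangent at the ground state. The functional is lowered strictly, except where $S_B$ has its ground state value. So the ground state also maximizes the linearized functional, in which the halves decouple, and all maximizers of the latter have the same total spin.

Iterating (2), every sub-block $B'$ has rescaled magnetization $\mu_{B'}(x_{B'})$. We call $x_{B'}$ its cavity field.

Shifting $x$ amounts to shifting all the $h_i$. This changes the Gaussian measure by a density $\mathcal E_x$ with $\mathbb E\mathcal E_x^2=e^{x^2/h^2}$. By symmetry $\bar\mu_n(0)=0$, so Cauchy–Schwarz gives

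$$\bar\mu_n(x)=\mathbb E[\mu_n(0)(\mathcal E_x-1)]\le 2v_nx/h\qquad(0\le x\le h).\tag{3}$$

### The size of a block

Fix

$$\tau=\tfrac34\sigma,\qquad \vartheta=\tfrac12(2^\sigma-2^\tau)<0.06,\qquad k=2^{-1/2-\tau}.$$

We measure the size of a block by how far its magnetization curve exceeds a line of slope $\vartheta$:

$$Z_B^\pm=\sup_{x\ge0}\big(\pm\mu_B(\pm x)-\vartheta x\big)_+,\qquad Z_B=\max(Z_B^+,Z_B^-),\qquad z_n=\|Z_n\|_2 .$$

Here $x_\pm=\max(\pm x,0)$. Thus $\mu_B(x)_\pm\le\vartheta x_\pm+Z_B^\pm$ for all $x$, and $v_n\le z_n$.

### Results

**Theorem 1.** *Let $1<\rho<3/2$ and $h>0$. Exactly one of the following holds.*

*(a) There is a constant $C$ with $m(H)\le CH$ for all $H>0$ and $\mathbb EM_n(0)^2\le CN_n$ for all $n$.*

*(b) $\displaystyle\limsup_{H\downarrow0}\,m(H)/H^{3-2\rho}=\infty$.*

*The set of $h$ satisfying (a) is open. It contains all large $h$ and no small $h$.*

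In particular, (b) holds at the edge $h_c\in(0,\infty)$ of the paramagnetic phase (a). If $m(H)\asymp H^{1/\delta}$ there, then $\delta>1/(3-2\rho)$.

The second theorem concerns finite size scaling with a normalization $a_n>0$:

- **(S1)** $z_n\le a_n$ for all $n$.
- **(S2)** For every $R>0$, $\ \liminf_n\mathbb P\big(\mu_n(-Ra_n)\ge Ra_n\big)>0$.

Condition (S1) says that $a_n$ controls the whole magnetization curve. Condition (S2) says that, on the same scale, the effective random field of a block has unbounded support. Together they express the usual picture of a fixed point dominated by disorder. The scaling (1) corresponds to constant $a_n$.

**Theorem 2.** *Assume (b), (S1), (S2) and $a_{n+1}/a_n\to2^{\omega/2}$. Then $\omega>0$.*

Under these conditions $\mathbb E(M_n(0)/N_n)^2\asymp a_n^2N_n^{2\rho-3}$, that is, $\bar\eta=6-2\rho-\omega$. Theorem 2 thus excludes the value in (1) even up to logarithmic factors. Theorem 1 does not assume (S1) or (S2).

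## 3. Finite size estimates

Constants $c,C$ may change from line to line, and never depend on the level.

### Bounds on the size

**Lemma 1.** *If $B$ consists of $L=2^j$ blocks $B'$ of level $n$, then*

$$\mu_B(x)_\pm\le L^{-\tau}\vartheta x_\pm+k^j\sum_{B'}Z_{B'}^\pm,\qquad\text{hence}\qquad Z_B^\pm\le k^j\sum_{B'}Z^\pm_{B'}.\tag{4}$$

*The cavity field in (2) satisfies*

$$x'_\pm\le\tfrac45x_\pm+2Z_B^\pm.\tag{5}$$

*Proof.* Suppose that the positive parts of the curves of the two halves are bounded by $\vartheta'x_++c'$ and $\vartheta'x_++c''$, with $\vartheta'\le\vartheta$. By (2), $u=\mu_B(x)_+$ obeys

$$u\le2^{-\sigma}\vartheta'(x_++2u)+2^{-1/2-\sigma}(c'+c'').$$

Since $1-2^{1-\sigma}\vartheta'\ge2^{\tau-\sigma}$, we get $u\le2^{-\tau}\vartheta'x_++k(c'+c'')$. Induction gives (4), and negative parts are treated in the same way. Inequality (5) follows from $(1+2\vartheta)/\sqrt2<4/5$. ∎

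**Lemma 2.** *Suppose that $z_n\le a_n$ and $a_{n-j}\le C2^{\tau'j}a_n$ for some $\tau'<\tau$. For every $\Gamma>0$ there is $r_\Gamma$ such that*

$$\mathbb P(Z_n>ra_n)\le e^{-\Gamma r^2}\qquad\text{for all }r\ge r_\Gamma\text{ and all }n .$$

*Proof.* Let $\|\cdot\|_\psi$ be the sub-Gaussian norm. A centred sum of $L$ independent copies of a variable $X$ has norm at most $C_0\sqrt L\|X\|_\psi$, with $C_0$ universal [16]. So (4) gives

$$Z_n\le(2k)^jz_{n-j}+W,\qquad \|W\|_\psi\le C_02^{-\tau j}\|Z_{n-j}\|_\psi .$$

For one sufficiently large $j$, induction yields $\|Z_n\|_\psi\le Ca_n$. For arbitrary $j$ we then have $Z_n\le C_ja_n+W$, with $\|W\|_\psi\le C2^{-(\tau-\tau')j}a_n$. Take $j$ large. The finitely many $Z_n$ with $n<j$ are bounded. ∎

**Lemma 3.** *For each $j\ge1$ there is $c_j\ge1$, depending only on $j$ and $\rho$, with the following property. If $L=2^j$, $R\ge1$, $\zeta\ge z_n$ and $Y=c_jR\zeta$, then*

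$$z_{n+j}\le\Big(7L^{-\tau}+\frac LR\Big)\zeta+2L^{-\tau}\sqrt{Y\bar\mu_n(Y)}+2L\bar\mu_n(Y).\tag{6}$$

*Proof.* Let $G$ be the event that all $L$ sub-blocks have $Z_{B'}\le R\zeta$. Then $\mathbb P(G^c)\le L/R^2$. Centring the sum in (4) gives

$$\|Z_B1_{G^c}\|_2\le(L^{-\tau}+L/R)\zeta .$$

On $G$, (4) shows that only $|x|\le C_jR\zeta$ contributes to the supremum defining $Z_B$. For such $x$, (5) bounds all cavity fields by $Y$, if $c_j$ is large enough. By monotonicity, on $G$,

$$Z_B\le L^{-1/2-\sigma}\Big(\Big|\sum_{B'}\mu_{B'}(Y)\Big|+\Big|\sum_{B'}\mu_{B'}(-Y)\Big|\Big).$$

The right side has $L^2$ norm at most $2L\bar\mu_n(Y)+2L^{-\tau}\|\mu_n(Y)\|_2$.

Finally, $(\mu_n(Y)-\mu_n(0)-2Z_n)_+$ is bounded by $Y$ and has mean at most $\bar\mu_n(Y)$. Hence $\|\mu_n(Y)\|_2\le3z_n+\sqrt{Y\bar\mu_n(Y)}$, and (6) follows. ∎

Suppose now that $ca_n\le z_n\le a_n$ for large $n$ and that $\liminf a_{n+1}/a_n\ge1$. Take $\zeta=a_n$ in (6), and choose $j$ and then $R$ so that the first term is below $ca_n/4$. The other two terms cannot then be small, so there are $Q,c'>0$ with

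$$\bar\mu_n(Qa_n)\ge c'a_n\qquad\text{for all large }n.\tag{7}$$

Together with $\bar\mu_n(Qa_n)\le(\vartheta Q+1)a_n$, this says that the response $m_n/H$ at the field $H=Qa_nN_n^{-1/2}$ is of order $N_n^{\rho-1}$. In this sense the value $\eta=3-\rho$ in (1) survives.

### The paramagnetic phase

**Lemma 4.** *There is $c_*=c_*(\rho)>0$ such that (a) holds whenever $z_n<c_*h$ for some $n$.*

*Proof.* Let $\tau'=0.7\sigma$, and fix $j,R$ with $7L^{-\tau}+L/R\le L^{-\tau'}/2$. Take $\zeta=z_n$ in (6). By (3), the last two terms are $O(z_n\sqrt{z_n/h})$ when $z_n/h$ is small. Thus $z_n<c_*h$ implies $z_{n+j}\le L^{-\tau'}z_n$. Iterating, and using $z_{n+1}\le2z_n$, we obtain $z_n\le a_n:=CN_n^{-\tau'}$ for all $n$.

Next we improve this bound for $v_n$. Consider a block of level $n+1$ in zero field, with $n$ large, and let $Y=4na_n$. By Lemma 2, outside an event of probability $2e^{-n^2}$, both halves have size at most $na_n$. Then $|x'|\le Y$. Replacing $x'$ by $0$ in (2) changes each summand by at most $\mu_{B'}(Y)-\mu_{B'}(-Y)$. This difference is at most $Y$ on our event, and by (3) its mean is at most $4z_nY/h$. Since $|\mu_n|\le N_n^{1/2}$, the exceptional event is negligible, and

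$$v_{n+1}\le2^{-\sigma}v_n+CnN_n^{-3\tau'/2}.$$

As $3\tau'/2>\sigma$, we get $v_n\le CN_n^{-\sigma}$. This is the bound $\mathbb EM_n(0)^2\le CN_n$.

Now take nested blocks $B_n\subset\dots\subset B_t$, with a field $H$ applied to $B_t$. By (2) and (4),

$$|x_{B_{p-1}}|\le2^{-1/2}\big(1+2^{1-\tau(p-n)}\big)|x_{B_p}|+2k^{p-n}\sum_{B'\subset B_p}Z_{B'},$$

where the sum runs over blocks of level $n$. The product of the brackets converges. Therefore

$$|x_{B_n}|\le C_1HN_n^{1/2}+W,\qquad \|W\|_2\le C\sum_j2^{-j/2}(2k)^jz_n\le Cz_n .$$

For small $H$, choose $n$ with $h/4\le C_1HN_n^{1/2}\le h/2$. Then

$$\mathbb E\mu_{B_n}(x_{B_n})\le\bar\mu_n(h)+\mathbb E[2W+2Z_{B_n};\,W>h/2]\le2v_n+Cz_n^2\le CN_n^{-\sigma}.$$

Hence $m_t(H)\le CN_n^{-1/2}\le CH$, uniformly in $t$. ∎

### From the isotherm to finite blocks

Let $f_n(H)=\mathbb EF_n(H)/N_n$. These functions are even, smooth and convex, with $f_n'=m_n$. They increase with $n$ to a finite limit $f$, and $f(H)-f(0)\le\int_0^Hm$.

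**Lemma 5.** *If (b) fails, then $\sup_nz_n<\infty$.*

*Proof.* We have $m(H)\le C_0H^{1-2\sigma}$ for all $H>0$. Using the ground state of a block as a trial state for its halves gives $f_p(0)-f_{p-1}(0)\le N_p^{\sigma-1}v_p^2$. By (4), $v_p\le(2k)^{p-n}z_n$. Since $(2k)^22^{\sigma-1}=2^{-\sigma/2}<1$, summing over $p>n$ gives

$$f(0)-f_n(0)\le CN_n^{\sigma-1}z_n^2 .$$

Convexity gives $Hm_n(H)\le f_n(2H)-f_n(0)\le f(2H)-f_n(0)$. In rescaled variables,

$$x\bar\mu_n(x)\le C_1\,(C_0x^{2-2\sigma}+z_n^2),\qquad C_1=C_1(\rho).$$

Insert this in (6) with $\zeta=z_n$. The terms linear in $z_n$ have total coefficient at most

$$(7+2\sqrt{C_1})L^{-\tau}+(1+2C_1)L/R .$$

Choosing $j$ and then $R$ large, we obtain $z_{n+j}\le\frac12z_n+C(z_n^{1-\sigma}+z_n^{1-2\sigma})$. So $z_n$ is bounded. ∎

### Order at weak disorder

For the Euclidean chain, order at weak disorder was proved in [17]. We include a short argument for the hierarchical model, to ensure that $h_c>0$.

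Put $\Lambda_n=2N_{n+1}^{-\sigma}$. Linearizing the top coupling gives, for every $q$,

$$f_{n+1}(H)\ge f_n(H+\Lambda_nq)-\Lambda_nq^2/2 .$$

In each sample, the corresponding inequality is an equality for one of $N_{n+1}+1$ values of $q$. Gaussian concentration therefore gives

$$f_{n+1}(0)\le\max_q\,[f_n(\Lambda_nq)-\Lambda_nq^2/2]+\varepsilon_n,\qquad \varepsilon_n=Ch\sqrt{(n+1)/N_n}.$$

A maximizer $q_n\ge0$ satisfies $f_n'(\Lambda_nq_n)=q_n$. By convexity,

$$f_{n+1}(H)-f_{n+1}(0)\ge q_nH-\varepsilon_n .$$

This also holds for $n=-1$, with $q_{-1}=1$ and $\varepsilon_{-1}=h$.

The maximum is at most $f_n(0)+\Lambda_nq_n^2/2$, by convexity. It is at least $f_n(0)+\Lambda_nq_{n-1}^2/2-\varepsilon_{n-1}$, by the last display. Hence $q_n^2\ge q_{n-1}^2-2\varepsilon_{n-1}/\Lambda_n$.

The losses sum to $O(h)$, because $\sigma<1/2$. For small $h$ we get $q_n\ge1/2$ for all $n$, and so $m(H)\ge1/2$ for all $H>0$.

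## 4. Growth of the effective disorder

Both theorems rest on the following statement.

**Proposition.** *No sequence with $a_{n+1}/a_n\to1$ satisfies both (S1) and (S2).*

Suppose that such a sequence exists. Then Lemma 2 applies. Condition (S2) gives $z_n\ge v_n\ge ca_n$ for large $n$, so (7) holds too. Below, $n_0$ is a large constant, such that in particular $2^{-\tau/8}\le a_{n+1}/a_n\le2^{\tau/8}$ for $n\ge n_0$.

### The effective variance

Take nested blocks $B_0\subset\dots\subset B_t$, with $t$ large. No constant below depends on $t$. Define

$$O=\frac1{2Qa_t}\int_{-Qa_t}^{Qa_t}\mu_{B_t}(x)\,dx,\qquad \ell_n=2^{(t-n)/2}\,\mathbb E[O\mid h_i,\ i\in B_n],\qquad D_n=\mathbb E\ell_n^2 .$$

These variables are odd in the disorder. We think of $\ell_n$ as the effective random field of $B_n$.

Define $\ell_{B'}$ in the same way for every block $B'$ of level $n$, and let

$$T=2^{-K/2}\sum_{B'\subset B_{n+K}}\ell_{B'} .$$

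This is the orthogonal projection of $\ell_{n+K}$ onto sums of functions of single blocks of level $n$. Hence

$$D_{n+K}-D_n=\mathbb E(\ell_{n+K}-T)^2\ge0.\tag{8}$$

Gaussian integration by parts, as in [3], and (7) give

$$h\sqrt{D_0}\ \ge\ \mathbb E\Big[O\,N_t^{-1/2}\sum_ih_i\Big]=h^2\,\frac{\bar\mu_t(Qa_t)}{Qa_t}\ \ge\ c .$$

Also $|O|\le\vartheta Qa_t+Z_{B_t}$, while (S2) gives $\mathbb P(O\ge Qa_t)\ge c$. Therefore

$$ca_t^2\le D_t\le Ca_t^2,\qquad 1\le D_t/D_0\le2^{o(t)}.\tag{9}$$

By (8) and (9), there are scales at which $\ell_{n+K}$ is almost a sum of independent terms. We shall show that its tails are too light for this.

### The influence of a block

**Lemma 6.** *Let $\hat D_n=\max_{n\le p\le t}2^{-\tau(p-n)}D_p$. There is a constant $C_*$ such that, almost surely,*

$$|\ell_n|\le C_*\hat D_n^{1/2}\,(1+Z_{B_n}/a_n)\qquad(n_0\le n\le t).\tag{10}$$

*Proof.* We use downward induction on $n$. The case $n=t$ follows from (9) and the bound on $|O|$. Assume (10) above level $n$, and note that $\hat D_p\le2^{\tau(p-n)}\hat D_n$ for $p\geq n$. Write $B=B_n$. We fix a large constant $r$ first, and $C_*$ afterwards.

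*Case $Z_B>ra_n$.* Use $\ell_n=\sqrt2\,\mathbb E[\ell_{n+1}\mid h_i,\,i\in B]$, the bound (4) for $Z_{B_{n+1}}$, and $\sqrt2k=2^{-\tau}$. They give

$$|\ell_n|\le C_*2^{\tau/2}\hat D_n^{1/2}\,\big(3+2^{-7\tau/8}Z_B/a_n\big).$$

This implies (10) if $r$ is large.

*Case $Z_B\le ra_n$.* Let $B_p^*=B_{p+1}\setminus B_p$ for $n\le p<t$. Call $p$ bad if

$$Z_{B_p^*}>r\,(1.1)^{p-n}a_n .$$

Let $E_p$ be the event that $p$ is the smallest bad index, and $G$ the event that no index is bad. These events do not involve the fields in $B$, and $E_p$ depends only on the fields in $B_{p+1}$.

Suppose that $Z_B^\pm\le ra_n$ for one choice of sign. Since $4k<3$, (4) gives inductively

$$Z^\pm_{B_p}\le3r\,(1.1)^{p-n}a_n\tag{11}$$

as long as no index below $p$ is bad. On $G$, for every external field $|x|\le Qa_t$, (5) then gives

$$(x_B)_\pm\le Qa_n+6ra_n\sum_{j\ge1}(0.8)^{j-1}(1.1)^j=(Q+55r)a_n.\tag{12}$$

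Put $R=Q+56r$, and consider the event

$$\mathcal A=\{\mu_B(-Ra_n)\ge Ra_n\}\cap\{Z_B^-\le ra_n\}.$$

Both events on the right are increasing in the fields. By the Harris inequality, (S1) and (S2), $\mathbb P(\mathcal A)\ge p_0>0$ for $n\ge n_0$.

Let $\mathbf h$ be the given fields in $B$. Compare them with any $\tilde{\mathbf h}\in\mathcal A$, keeping all other fields fixed. On $G$, (12) shows that the rescaled magnetization of $B$ is at most $Ra_n$ with $\mathbf h$. With $\tilde{\mathbf h}$ it gives $x_B\ge-Ra_n$, so the magnetization is at least $Ra_n$.

The spins outside $B$ feel $B$ only through $S_B$, with positive coefficients. They are therefore at least as large with $\tilde{\mathbf h}$ as with $\mathbf h$. Consequently $O(\mathbf h)\le O(\tilde{\mathbf h})$ on $G$.

Average this inequality over the fields outside $B$, and denote this average by $\mathbb E'$. We get

$$\ell_n(\mathbf h)-\mathcal R(\mathbf h)\le\ell_n(\tilde{\mathbf h})-\mathcal R(\tilde{\mathbf h}),\qquad \mathcal R=\sum_{p=n}^{t-1}2^{(p+1-n)/2}\,\mathbb E'[\ell_{p+1}1_{E_p}].\tag{13}$$

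A bad index $p$ requires $Z_{B_p^*}>r(1.05)^{p-n}a_p$. By Lemma 2, $\mathbb P(E_p)\le\exp(-r^2(1.05)^{2(p-n)})$ if $r$ is large.

Now average the right side of (13) over $\tilde{\mathbf h}\in\mathcal A$. By Cauchy–Schwarz the result is at most

$$p_0^{-1/2}\Big[\sqrt{D_n}+\sum_p2^{(p+1-n)/2}\sqrt{D_{p+1}\mathbb P(E_p)}\Big]\le C_2\hat D_n^{1/2},$$

where $C_2$ does not depend on $C_*$.

For the fields $\mathbf h$, (4) and (11) give $Z_{B_{p+1}}\le3Z_{B_p^*}$ on $E_p$. The induction hypothesis then yields

$$|\mathcal R(\mathbf h)|\le C_*\hat D_n^{1/2}\sum_p2^{(1+\tau)(p+1-n)/2}\;\mathbb E\Big[1+\frac{3Z_p}{a_{p+1}};\ Z_p>r(1.05)^{p-n}a_p\Big].$$

By Lemma 2, the sum is at most $1/2$ for large $r$, uniformly in $n$ and $t$. Thus $\ell_n(\mathbf h)\le(C_2+C_*/2)\hat D_n^{1/2}$, and we take $C_*\ge2C_2$. The lower bound follows by reversing all fields. ∎

### Proof of the Proposition

Let $K$ be large and $0<\kappa\le\min(\tau,1/K)$. Choose $n\in[n_0,t]$ to maximize $2^{-\kappa n}D_n$. By (9), $n\le t-K$ when $t$ is large. By maximality,

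$$\hat D_n=D_n,\qquad \hat D_{n+K}\le2^{\kappa K}D_n\le2D_n .$$

Lemmas 2 and 6 give $\mathbb E\ell_n^4\le CD_n^2$. By symmetry and the Paley–Zygmund inequality,

$$\mathbb P\big(\ell_n\ge\tfrac12\sqrt{D_n}\big)\ge c_1,$$

with $c_1>0$ independent of $K$ and $\kappa$. The $2^K$ terms of $T$ are independent, so

$$\mathbb P\big(T\ge\tfrac122^{K/2}\sqrt{D_n}\big)\ge c_1^{2^K}.$$

On the other hand, for large $K$, Lemma 6 shows that $\ell_{n+K}\ge\frac142^{K/2}\sqrt{D_n}$ forces $Z_{n+K}>c_22^{K/2}a_{n+K}$. Here $c_2$ is also independent of $K$ and $\kappa$. Apply Lemma 2 with $\Gamma=c_2^{-2}\ln(2/c_1)$. For a sufficiently large fixed $K$, this event has probability at most $\frac12c_1^{2^K}$.

With probability at least $\frac12c_1^{2^K}$, then, $T$ exceeds $\ell_{n+K}$ by $\frac142^{K/2}\sqrt{D_n}$. By (8),

$$2^{\kappa K}-1\ \ge\ \frac{D_{n+K}-D_n}{D_n}\ \ge\ \frac{2^K}{32}\,c_1^{2^K}.$$

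This is false for small $\kappa$. ∎

### Proof of the theorems

For Theorem 2, Lemma 4 gives $a_n\ge z_n\ge c_*h$, so $\omega\ge0$. The Proposition excludes $\omega=0$.

For Theorem 1, (a) and (b) are clearly incompatible. Suppose that (b) fails. By Lemma 5, $z_n\le a$ for some constant $a$. We claim that $z_n<c_*h$ for some $n$, which gives (a) by Lemma 4.

If not, (7) holds with $a_n=a$, and we can verify (S2). Fix $R$, and take a block made of $L=2^j$ sub-blocks of large level $n$. The variable

$$L^{-1/2-\sigma}\sum_{B'}\mu_{B'}(Qa)$$

has mean at least $c'aL^{1/2-\sigma}$ and variance at most $CL^{-2\sigma}$. For large $j$, it exceeds $Ra$ with probability at least $3/4$.

For $x\ge0$, (2) gives $x'\ge x/\sqrt2-2Z_B$. So there is $x$, independent of $n$, for which all $L$ cavity fields exceed $Qa$ with probability at least $3/4$. Hence $\mathbb P(\mu_{n+j}(x)\ge Ra)\ge1/2$. Shifting the fields and using Cauchy–Schwarz, we obtain

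$$\mathbb P\big(\mu_{n+j}(-Ra)\ge Ra\big)\ge\tfrac14e^{-(x+Ra)^2/h^2}.$$

Thus the constant sequence satisfies (S1) and (S2), contradicting the Proposition.

We have also shown that (a) is equivalent to $\inf_nz_n<c_*h$. Each $z_n$ is continuous in $h$, so this condition is open. It holds for large $h$ because $z_0=1$. It fails for small $h$ by the last part of Section 3. ∎

## 5. Calculation of $\omega$ and $\nu$

We now compute the exponents at $\rho=4/3+\epsilon$. This section is a perturbative derivation and not a theorem. It makes the usual assumption that soft spins are in the same universality class, and it neglects effects that are invisible at every order in the coupling. The method is that of [2, 11, 12], adapted to hierarchical propagators.

Haar wavelets diagonalize the interaction. Label them by $|q|=2^{-j}$, and label distances by $|x|=2^p$. Each shell has measure $|q|/2$ or $|x|/2$, as in $p$-adic field theory [18]. The connected and disconnected propagators are

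$$G_c(q)=|q|^{-\sigma},\qquad G_d(q)=h^2|q|^{-2\sigma}.$$

Summing a geometric series shows that $|q|^{-s}$ has kernel $\Gamma_s|x|^{s-1}$, where

$$\Gamma_s=\frac{1-2^{-s}}{1-2^{s-1}},\qquad \psi(s):=\partial_s\ln\Gamma_s=\frac{\ln2}{2^s-1}+\frac{\ln 2}{2^{1-s}-1}.$$

We solve $(G_c^{-1}+r)\phi+g\phi^3/6=h_i$ by iteration and average over the fields. This produces the ordinary $\phi^4$ graphs, each summed over its spanning trees. Tree lines carry $G_c$ and the other lines carry $G_d$ [2].

Put $e=3\sigma-1=3\epsilon$, and use the infrared cutoff $|q|>1/N$. The bubble has two spanning trees, and equals

$$I_1=\int_q2G_cG_d=\frac{h^2N^e}{2^e-1}.$$

The only new two-loop vertex graph is a triangle with one doubled side. Four of its spanning trees use a line of the doubled side. They combine into $2G_c(q)G_d(q)$ times the transform of $2G_c(x)G_d(x)$. The fifth gives $I_3=h^{-2}\int_xG_d^3$. Dropping terms that stay finite as $e\to0$, the graph equals

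$$I_2=\frac{2h^4\,\Gamma_\sigma\Gamma_{2\sigma}N^{2e}}{\Gamma_e\,(4^e-1)}+I_3,\qquad I_3=\frac{h^4\,\Gamma_{2\sigma}^3N^{2e}}{2(4^e-1)}.$$

Since $\Gamma_{1/3}\Gamma_{2/3}=1$ and $\psi(1/3)=\psi(2/3)$, we find, up to $O(e^2)$,

$$\frac{I_3}{I_1^2}=\frac{we}4,\qquad \frac{I_2}{I_1^2}=\frac{1+Ae}2,$$

where

$$w=(1+2^{-1/3})^3\ln2\approx4.000,\qquad A=\psi(\tfrac13)+\frac{w-\ln2}2\approx5.500 .$$

The momentum-dependent self-energy has no pole in $e$, so $\eta=3-\rho$ is unchanged. However, the term $g\phi^3/6$ acts as an additional random field, and the effective variance becomes

$$D=h^2\,(1+g^2I_3/6).$$

This is the contribution missing from (1).

Let $u_0=gI_1$. The renormalized coupling $u$ and the factor $Z_r$ multiplying the mass are

$$u=\frac D{h^2}\Big[u_0-\tfrac32u_0^2+\Big(\tfrac34+\frac{3I_2}{I_1^2}\Big)u_0^3\Big],\qquad Z_r=1-\tfrac12u_0+\Big(\tfrac14+\frac{I_2}{2I_1^2}\Big)u_0^2 .$$

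Differentiating with $u_0\propto N^e$ and eliminating $u_0$ gives

$$\frac{du}{d\ln N}=eu-\tfrac32eu^2+\Big(3A+\frac w{12}\Big)e^2u^3,$$

$$\frac{d\ln Z_r}{d\ln N}=-\frac{eu}2+\frac{Ae^2u^2}2,\qquad \frac{d\ln D}{d\ln N}=\frac{we^2u^2}{12}.$$

As a check, the substitutions $w\to N_\sigma/4$ and $A-w/2\to P_\sigma/2$, in the notation of [12], reproduce the coefficients in its Euclidean formulas (3.35) and (3.41).

The fixed point is $u^*=\frac23+\frac8{27}(3A+\frac w{12})e$. There $\omega=d\ln D/d\ln N$ and $1/\nu=\sigma+d\ln Z_r/d\ln N$. Hence

$$\omega=2\eta-\bar\eta=\frac w3\,\epsilon^2+O(\epsilon^3)\approx1.333\,\epsilon^2,\tag{14}$$

$$\frac1\nu=\frac13-\Big(2A+\frac w9\Big)\epsilon^2+O(\epsilon^3)\approx\frac13-11.445\,\epsilon^2.\tag{15}$$

At $\rho=1.4$, (15) gives $1/\nu=0.282$, or $0.289$ if the series for $\nu$ is truncated instead. The value measured in [8] is $0.288(4)$.

At the same point, (14) gives $\omega\approx0.006$. The observable $v_n^2$ then grows by only about $0.4\%$ per level. Such a drift is easily absorbed in the estimate of $h_c$.

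## 6. Relations between critical exponents

With $\bar\eta=2\eta-\omega$, the scaling relations used in [8] become

$$\theta=\rho-1+\omega,\qquad \delta=\frac{1-\omega}{3-2\rho-\omega}=\frac1{3-2\rho}+2w\epsilon^2+O(\epsilon^3).$$

The pure model has $\delta=\rho_P/(2-\rho_P)$ [19]. Under $\rho_P=1/(2-\rho)$, this becomes $1/(3-2\rho)$. By Theorem 1, a power law isotherm violates the mapping at every $4/3<\rho<3/2$.

The calculation of Section 5 also locates the failure for $\gamma=\nu(\rho-1)$. For the pure model, set $\sigma_P=\rho_P-1$ and $e=2\sigma_P-1$. All lines now carry $G_c$, the term $I_3$ is absent, and $\Gamma_\sigma\Gamma_{2\sigma}$ is replaced by $\Gamma_{\sigma_P}^2$. The same flow equations hold with $w=0$ and with $A$ replaced by

$$A_P=\psi(\tfrac12)-\tfrac12\ln2=(2\sqrt2+\tfrac32)\ln2\approx3.000 .$$

The mapping identifies the variables $y=3-1/\sigma$ and $y=2-1/\sigma_P$. To second order in $y$,

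$$\frac1{\gamma_{RF}}=1-\frac y3-\Big(\frac{2A}{27}+\frac w{243}\Big)y^2,\qquad \frac1{\gamma_{Pure}}=1-\frac y3-\frac{A_P}9y^2 .$$

Therefore

$$\frac1{\gamma_{Pure}}-\frac1{\gamma_{RF}}\approx0.0905\,y^2\approx7.33\,\epsilon^2 .$$

The mapping thus fails as soon as $\rho$ exceeds $4/3$. At $\rho=1.45$, the term $0.0905\,y^2$ equals $0.055$. The numbers $0.548(1)$ and $0.507(3)$ quoted in [8], which we read as values of $1/\gamma$, differ by $0.041(3)$.

## 7. Summary and Conclusions

We have proved that the ground state of the random field hierarchical model never has the isotherm $m\asymp H^{3-2\rho}$. For every $1<\rho<3/2$, it is either paramagnetic or magnetized by more than any multiple of $H^{3-2\rho}$ along a sequence of fields tending to zero. The proof uses no small parameter and no scaling hypothesis. Under (S1) and (S2), with a convergent scale ratio, the Schwartz–Soffer inequality is strict at the level of exponents. Near $\rho=4/3$, the two-loop formulas (14) and (15) give the size of the effect and of the violation of dimensional reduction.

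We have not proved that the transition is continuous, that the exponents exist, or that (S1) and (S2) hold at $h_c$. Without such input, Theorem 1 allows the excess over $H^{3-2\rho}$ to be only logarithmic, as one expects at $\rho=4/3$ itself. Verifying these conditions for $4/3<\rho<3/2$, and making Section 5 rigorous, remain open.
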